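\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Topological triviality for complete intersections on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the L\^e--Ramanujam theorem to complete intersections on an arbitrary complex analytic germ. A family of these is topologically trivial once the strata of its Milnor fibre have constant Euler characteristics, provided that no stratum is cut in a surface and that the strata too small to be cut transversely are avoided. Nothing is assumed about depth or fundamental groups. As an application, we obtain a numerical criterion for the topological triviality of nonlinear sections of any variety.
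\end{abstract}

\section{Introduction}

\subsection{Results}

The Brian\c{c}on--Speder family $z^5+tzy^6+y^7x+x^{15}$ has constant Milnor number, yet it violates the Whitney conditions along the parameter axis \cite{BS}. Thom's isotopy lemma therefore cannot explain why the Milnor number controls the topology of a family.

L\^e--Ramanujam \cite{LR} used the $h$-cobordism theorem instead. They showed that a $\mu$-constant family of isolated hypersurface singularities has constant topological type, except possibly for surfaces. Timourian \cite{Ti} and King \cite{Ki} improved this to topological triviality, and Parameswaran \cite{Pa} treated complete intersections. The case of surfaces in $\C^3$ is the subject of the recent preprint \cite{OAI}.

In these results the ambient space is smooth. On singular spaces, families of \emph{functions} were studied under further hypotheses by Jiang--Tib\u{a}r \cite{JT} and by Carvalho, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{CNOT}. Menegon--Pereira \cite{MP} studied them for a weaker notion of constancy. For nonlinear sections of a singular variety there are the algebraic sufficient conditions of Damon \cite{Da} and the singular Milnor fibres of Damon--Mond \cite{DM}. This leaves the L\^e--Ramanujam problem for several equations on a singular space: do the numerical invariants of the Milnor fibre force topological triviality?

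We show that they do, outside the case of surfaces. We begin with two applications. All families are holomorphic, are parametrized by a small disc $\Delta$, and send $0$ to $0$.

\begin{thm}[Theorem \ref{thm:isolated}]
Let $(X,0)$ be an irreducible isolated singularity of dimension $n$. Let $f_t:X\to\C^p$, $1\le p\le n$, be a family such that $f_0$ is a submersion along $f_0^{-1}(0)\setminus\{0\}$. Assume $n\ne2$ and $n-p\ne2$. If the Euler characteristic of the Milnor fibre of $f_t$ is constant, then the family of pairs $(X,f_t^{-1}(0))$ is topologically trivial.
\end{thm}

For the second application, let $(V,0)\subset(\C^q,0)$ be any analytic germ. Fix a Whitney stratification $\{V_\alpha\}$ of $(\C^q,0)$ by connected germs in which $V$ is a union of strata. Suppose $g:(\C^n,0)\to(\C^q,0)$ is transverse to the strata away from $0$. Let $\chi_\alpha(g)$ be the Euler characteristic of $(g+u)^{-1}(V_\alpha)$ in a small ball, where $u\in\C^q$ is generic and much smaller than the radius.

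\begin{thm}[Theorem \ref{thm:sections}]
Let $g_t:\C^n\to\C^q$ be a family with $g_0$ transverse to the strata away from $0$. Suppose that no stratum has codimension $n-2$, and that on a fixed punctured ball the maps $g_t$ avoid the strata of codimension greater than $n$. If every $\chi_\alpha(g_t)$ is constant, then the family $(\C^n,g_t^{-1}(V))$ is topologically trivial.
\end{thm}

Both follow from our main theorem. Let $(X,0)$ be a Whitney stratified complex analytic germ in which $\{0\}$ is a stratum. For $f:X\to\C^p$ with an isolated singularity, write $\chi_S(f)$ for the Euler characteristic of the part of the Milnor fibre lying in the stratum $S$. Precise definitions are in Section \ref{ssec:setup}. For L\^e--Greuel formulae in this setting, see \cite{LNS,Za}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $f_t:X\to\C^p$ be a family such that $f_0$ has an isolated singularity, and put $Y_t=f_t^{-1}(0)$. Suppose that no stratum has dimension $p+2$. The following are equivalent.
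\begin{enumerate}
\item Every $\chi_S(f_t)$ is constant, and in a fixed punctured ball $Y_t$ avoids the strata of dimension less than $p$.
\item In a fixed punctured ball $f_t$ has no critical point on $Y_t$, and the family $Y_t$ is topologically trivial by a homeomorphism preserving the strata.
\end{enumerate}
\end{thm}

The condition on small strata cannot be omitted. For $X=\C$ and $f_t=(x(x-t),x^2(x-t))$, all Milnor fibres are empty, but $Y_t$ splits into two points.

Two questions are not answered here. We prove nothing when a stratum of $Y_t$ is a surface. Also, the theorem concerns germs: we do not determine the Whitehead torsion of the cobordisms below, and we do not claim that the links are homeomorphic.

\subsection{Vanishing cycles over the group ring}

As in \cite{LR}, we study the cobordism $W$ between the Milnor fibres of $f_t$ and $f_0$. In the classical case $W$ is simply connected, so it is enough to compute its integral homology. Here the relevant group is the local fundamental group $\pi$ of an ambient stratum, which can be any finitely presented group \cite{KK}. Moreover, when $p\geq2$ the discriminant of $f_t$ moves with $t$ and its multiplicity may change. We therefore cannot compare the two fibres by matching their Lefschetz thimbles.

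Instead, we lift the chain complex of $W$ to the universal cover of the ambient stratum. Two Morse-theoretic estimates confine its homology to a single degree. That homology is then a stably free $\Z\pi$-module whose rank is the jump of an Euler characteristic. By a theorem of Kaplansky, such a module vanishes as soon as its rank does. Thus one integer per stratum makes $W$ a stratified $h$-cobordism, whatever the groups are. The remaining torsion can be pushed into the singular point.

\subsection{Organization of the paper}

Section \ref{sec:cob} contains the topology of stratified cobordisms and the algebraic lemma. Section \ref{sec:milnor} sets up Milnor fibres and their connectivity. The main theorem is proved in Section \ref{sec:main}, and the applications in Section \ref{sec:app}.

\section{Stratified cobordisms}\label{sec:cob}

\subsection{Cores}

We use Thom's first isotopy lemma and control data as in \cite{Ma}. By a \emph{stratified cobordism} we mean a compact Whitney stratified set $W$ with two disjoint collared ends $\partial_\pm W$. Its strata are manifolds $T$ with boundary $\partial_+T\sqcup\partial_-T$. We call $T$ an \emph{$h$-cobordism} if both inclusions $\partial_\pm T\to T$ are homotopy equivalences. The empty stratum is allowed.

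Choose control data $(\pi_T,\rho_T)$ that are products on the collars. For $T'<T$ they satisfy $\pi_{T'}\pi_T=\pi_{T'}$ and $\rho_{T'}\pi_T=\rho_{T'}$. Choose small radii $r_T$ that decrease rapidly as $\dim T$ increases. The \emph{core} of $T$ is
\[
C(T)=\{x\in T: x\text{ lies in no tube }\{\rho_{T'}<r_{T'}\}\text{ with }T'<T\}.
\]
We recall its standard properties \cite{Ve}. It is a compact manifold with corners, and it is a deformation retract of $T$ compatibly with the ends. Its boundary consists of the two ends and the \emph{side} $A(T)$, which is the union of the faces $\{\rho_{T'}=r_{T'}\}$. A nonempty intersection of such faces is indexed by a chain $T_1<\dots<T_k$. It is a fibre bundle over $C(T_1)$, and its ends lie over the ends of $C(T_1)$.

\begin{lemma}\label{lem:duality}
Let $T$ be an oriented stratum of dimension $m$, and suppose that every $T'<T$ is an $h$-cobordism. For every local coefficient system $M$,
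\[
H_i(T,\partial_-T;M)\cong H^{m-i}(T,\partial_+T;M),\qquad
H^i(T,\partial_-T;M)\cong H_{m-i}(T,\partial_+T;M).
\]
\end{lemma}

\begin{proof}
Each intersection of side faces is a bundle over an $h$-cobordism, so its ends include by homotopy equivalences. By gluing, the same holds for $A(T)$. Lefschetz duality relates $(C(T),\partial_-C(T))$ to $(C(T),\partial_+C(T)\cup A(T))$, and we have just seen that $A(T)$ can be omitted from the second pair.
\end{proof}

\subsection{Open collars}

A compact $h$-cobordism of dimension at least six, with a product structure on its side, is invertible relative to the side. This follows from the $s$-cobordism theorem and the realization of torsions \cite{Mi}. We combine this fact with the infinite process of Stallings \cite{St}. The induction over strata follows the pattern of Browder--Quinn \cite{BQ}.

\begin{lemma}\label{lem:collar}
Let $C_0$ be the core of an $h$-cobordism of dimension at least six. Put $P=\partial_-C_0$ and $C=C_0\cup(P\times[0,\infty))$, and let $A$ be the side of $C$. Let $h:C\to[0,\infty)$ be a proper smooth function with $h^{-1}(0)=\partial_+C$. Assume that $h$ has no critical points near $\partial_+C$ or on the faces of $A$ and their intersections. Then $h$ agrees near $A\cup\partial_+C$ with a proper function that has no critical points.
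\end{lemma}

\begin{proof}
The function $h$ gives a product structure on a neighbourhood of $A$. At infinity, $A$ has a second product structure $\partial P\times[0,\infty)$. Corners can be rounded compatibly with either structure, with diffeomorphic results, so we may assume that $A$ is smooth.

Choose $a_i\to\infty$ and levels $A_i$ of $h|_A$ with $A_i\subset\partial P\times(a_i,a_{i+1})$. Let $B_i$ be the part of $A$ between $\partial P\times\{a_i\}$ and $A_i$. The levels of the two product structures interleave, so $B_i$ is an invertible cobordism, and hence an $h$-cobordism. Push $(P\times\{a_i\})\cup B_i$ slightly into $C$, keeping $A_i$ fixed. This gives disjoint hypersurfaces $H_i$ with $\partial H_i=A_i$, and $H_i\simeq P\times\{a_i\}$.

The $H_i$ cut $C$ into compact cobordisms $N_1,N_2,\dots$ whose sides are products via $h$. Up to collars, $N_1$ is $C_0$ and each later piece is $P\times[a_i,a_{i+1}]$. So all of them are $h$-cobordisms.

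Put $Q_k=N_1\cup\dots\cup N_k$. Write a collar of $H_k$ as $Q_k^{-1}Q_k$ and regroup:
\[
C\cong(Q_1Q_1^{-1})(Q_1N_2Q_2^{-1})(Q_2N_3Q_3^{-1})\cdots.
\]
Each bracket is a product relative to its side. Hence the product structure near $A\cup\partial_+C$ extends over $C$, and its height is the required function.
\end{proof}

\begin{proposition}\label{prop:collar}
Let $W$ be a stratified cobordism whose strata are $h$-cobordisms. Suppose each nonempty stratum either has dimension at least six, or is a union of annuli with no strata below it. Then
\[
Z=W\cup(\partial_-W\times[0,\infty))
\]
is homeomorphic to $\partial_+W\times[0,\infty)$, preserving the strata and fixing $\partial_+W$.
\end{proposition}

\begin{proof}
Extend the control data and the cores to $Z$ as products. Start with a proper function $h:Z\to[0,\infty)$ that is smooth on the strata and has $h^{-1}(0)=\partial_+W$. We require that it is the collar coordinate near $\partial_+W$, and that $h=h\pi_T$ on each tube $\{\rho_T\le2r_T\}$.

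We treat the strata in order of increasing dimension. After $T$ has been treated, $h|_T$ will have no critical points, and $h=h\pi_T$ will still hold near $\{\rho_T\le r_T\}$.

Suppose the strata below $T$ have been treated. Each $\pi_{T'}$ is a submersion, so $h|_T$ has no critical points outside the core, and none on the side faces or their intersections. Lemma \ref{lem:collar} gives a proper function $h_T$ on $T$, without critical points, that differs from $h$ only in the interior of the core. For annuli such a function obviously exists. Replace $h$ by
\[
h+\beta(\rho_T)\cdot(h_T-h)\circ\pi_T,
\]
where $0\le\beta\le1$ is supported in $[0,2r_T)$ and equals $1$ near $[0,r_T]$.

On the tube, the new function is a convex combination of $h\pi_T$ and $h_T\pi_T$, so it is proper. It is unchanged near the closed tubes of the lower strata. The commutation relations show that it remains invariant under the retractions onto higher strata. This completes the inductive step.

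At the end, $h$ is a proper controlled submersion, and the isotopy lemma applies.
\end{proof}

\subsection{Group rings}

Kaplansky proved that for any group $\pi$, square matrices over $\Z\pi$ with $AB=1$ also satisfy $BA=1$; see \cite{Mo}. We use this together with a familiar argument from surgery theory \cite[Chapter 2]{Wa}.

\begin{lemma}\label{lem:kaplansky}
Let $C_*$ be a finite complex of finitely generated free $\Z\pi$-modules. Suppose that $H_i(C_*)=0$ for $i\ne d$, and that $H^{d+1}(C_*;M)=0$ for every module $M$. If $\sum(-1)^i\operatorname{rk}C_i=0$, then $C_*$ is contractible.
\end{lemma}

\begin{proof}
Put $P=H_d(C_*)$. Then $\operatorname{Ext}^1(P,M)=H^{d+1}(C_*;M)=0$ for all $M$, so $P$ is projective and the complex splits. This gives
\[
P\oplus\bigoplus_{i-d\text{ odd}}C_i\cong\bigoplus_{i-d\text{ even}}C_i.
\]
The two free modules have the same rank $a$. Thus $P$ is the kernel of a split surjection $(\Z\pi)^a\to(\Z\pi)^a$, which is invertible by Kaplansky's theorem.
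\end{proof}

\section{Milnor fibres}\label{sec:milnor}

\subsection{Setup}\label{ssec:setup}

Let $(X,0)\subset(\C^N,0)$ carry a finite complex analytic Whitney stratification. We assume that $\{0\}$ is a stratum and that every stratum is a connected germ at $0$. Write $B_r$ for the closed ball of radius $r$, and $A_S=A\cap S$ for $A\subset X$. The letter $S$ will always denote a stratum other than $\{0\}$.

A point of $X$ is \emph{critical} for $f:X\to\C^p$ if $f$ restricted to the stratum through that point is not a submersion there. By Whitney's condition (a), the critical set is closed and analytic.

\begin{defn}
A germ $f:(X,0)\to(\C^p,0)$ has an \emph{isolated singularity} if $0$ is the only critical point in $f^{-1}(0)$. Its \emph{Milnor fibre} is $F(f)=X\cap B_\epsilon\cap f^{-1}(u)$, where $u$ is a regular value and $0<|u|\ll\epsilon\ll1$. We put $\chi_S(f)=\chi(F(f)_S)$.
\end{defn}

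Let $f_t$ be a family such that $f_0$ has an isolated singularity. Choose $\epsilon$ so that all spheres of radius at most $\epsilon$ are transverse to the strata of $X$ and of $Y_0$. Choose $\eta$ and $\Delta$ so small that, for $t\in\Delta$, the map $f_t$ is a submersion on the strata of $X\cap\partial B_\epsilon$ wherever $|f_t|\le\eta$.

The critical set in $B_\epsilon\times\Delta$ is then proper over $\{|u|<\eta\}\times\Delta$. Its fibres are compact analytic subsets of $\C^N$, so they are finite. This has two consequences.

First, $f_t$ has finitely many critical points on $Y_t\cap B_\epsilon$, and they tend to $0$ with $t$. In particular, $f_t$ has an isolated singularity at $0$.

Second, the critical values form a nowhere dense analytic subset of $\{|u|<\eta\}\times\Delta$, whose complement is connected. By the isotopy lemma:
\begin{equation}\label{eq:isotopic}
\parbox{0.82\textwidth}{all regular fibres $X\cap B_\epsilon\cap f_t^{-1}(u)$ with $|u|<\eta$ are isotopic to $F(f_0)$ inside $X\cap B_\epsilon$, preserving the strata.}
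\end{equation}

We call the family $Y_t$ \emph{topologically trivial} if there is a germ of homeomorphism $Y_0\times\Delta\to\{(x,t):x\in Y_t\}$ over $\Delta$ that preserves the strata of $X$.

\subsection{Connectivity}

We need two facts from stratified Morse theory for nonproper functions \cite[Part I, Chapter 10, and Part II, Chapter 4]{GM}. Let $S$ be a stratum of complex dimension $n$ in a complex analytic Whitney stratified set. Consider a critical point of a Morse function, of index $\lambda$, on a stratum $A\subset\overline S$.
\begin{itemize}
\item The local Morse data of $S$ is the product of $(D^\lambda,\partial D^\lambda)$ with the normal Morse data of $S$ along $A$.
\item This normal Morse data is an $(n-\dim_\C A-1)$-connected pair.
\end{itemize}
The second fact is the local Lefschetz theorem for smooth locally closed sets; see also \cite{HL}. The next lemma is the usual consequence.

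\begin{lemma}\label{lem:morse}
Let $Z\subset\C^N$ be a complex analytic Whitney stratified set, and let $S$ be a stratum of dimension $n$. Let $\varphi$ be a smooth function with regular values $a<b$ such that $\Omega=Z\cap\{a\le\varphi\le b\}$ is compact. We also allow $\Omega$ to be cut off by a transverse sphere on whose strata $\varphi$ has no critical points.

Suppose that at each point the Levi form of $\varphi$ is negative semidefinite on a subspace of codimension at most $k$. Then $(\Omega_S,\Omega_S\cap\{\varphi=a\})$ is $(n-k-1)$-connected.
\end{lemma}

\begin{proof}
Subtract a small multiple of $|x|^2$ from $\varphi$, and then perturb it to a Morse function. This changes $\Omega$ by an isotopy and creates no critical points on the sphere. On a stratum $A$, the Levi form is now negative definite on a subspace of dimension at least $\dim_\C A-k$. So every critical point on $A$ has index at least $\dim_\C A-k$. By the two facts above, its local Morse data is $(n-k-1)$-connected.
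\end{proof}

\begin{proposition}\label{prop:lefschetz}
Suppose that $f$ has an isolated singularity and that $d=\dim S-p\ge1$. Then the inclusion $F(f)_S\to S\cap B_\epsilon$ is $d$-connected.
\end{proposition}

\begin{proof}
For $\eta\ll\epsilon$, the tube $S\cap B_\epsilon\cap\{|f|\le\eta\}$ includes into $S\cap B_\epsilon$ by a homotopy equivalence. Indeed, by curve selection and the isotopy lemma, shrinking either a tube or a ball is a homotopy equivalence, and the two systems are cofinal in each other. For $|u|\ll\eta$, the same holds for the isotopic tube $\{|f-u|\le\eta\}$.

The Levi form of $\varphi=\log|f-u|^2$ has rank at most $p-1$. This function has no critical points on the boundary sphere, because $f$ is a submersion there. By Lemma \ref{lem:morse}, the tube is $d$-connected relative to $\{|f-u|\le c\}$ for small $c$. Since $u$ is a regular value, this last set is the product of $F(f)_S$ with a ball.
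\end{proof}

\section{The vanishing cobordism}\label{sec:main}

Until the proof of Theorem \ref{thm:main}, we assume condition (1) of Theorem \ref{thm:intro}, and that no stratum has dimension $p+2$.

Fix a small $t\ne0$. Let $\delta$ be any sufficiently small Milnor radius for $f_t$ at $0$, and let $u$ be a regular value with $0<|u|\ll\delta$. Put
\[
F=X\cap B_\epsilon\cap f_t^{-1}(u),\qquad F'=F\cap B_\delta,\qquad W=F\cap\{|x|\ge\delta\}.
\]
Thus $F'=F(f_t)$, while $F$ is isotopic to $F(f_0)$ by \eqref{eq:isotopic}. We regard $W$ as a stratified cobordism with $\partial_+W=\partial F$ and $\partial_-W=\partial F'$. By excision,
\begin{equation}\label{eq:euler}
\chi(W_S,\partial_-W_S)=\chi_S(f_0)-\chi_S(f_t)=0.
\end{equation}

\subsection{The $h$-cobordism property}

\begin{proposition}\label{prop:hcob}
Put $d=\dim S-p$. Then $W_S$ is empty if $d\le0$, a union of product annuli if $d=1$, and an $h$-cobordism if $d\ge3$.
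\end{proposition}

\begin{proof}
If $d<0$, then $W_S$ is empty because $u$ is a regular value. If $d=0$, it is a finite set without boundary, and it is empty by \eqref{eq:euler}.

Now let $d\ge1$. By induction, the strata of $W$ below $W_S$ are $h$-cobordisms. Put $E=S\cap B_\epsilon$ and $\pi=\pi_1(E)$. Pull the universal cover of $E$ back to $W_S$. Let $C_*$ be the resulting cellular chain complex of the core of $W_S$ relative to its negative end. It is a finite free $\Z\pi$-complex, of Euler characteristic zero by \eqref{eq:euler}.

\emph{Low degrees.} The inclusion $S\cap B_\delta\to E$ is a homotopy equivalence. By Proposition \ref{prop:lefschetz} and \eqref{eq:isotopic}, both $F'_S\to E$ and $F_S\to E$ are $d$-connected. Consider the exact sequence
\[
H_{i+1}(E,F_S;\Z\pi)\to H_i(F_S,F'_S;\Z\pi)\to H_i(E,F'_S;\Z\pi).
\]
Its middle term is $H_i(C_*)$ by excision. Hence $H_i(C_*)=0$ for $i<d$.

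\emph{High degrees.} Apply Lemma \ref{lem:morse} to $X\cap f_t^{-1}(u)$ with $\varphi=-|x|^2$ and $k=0$. It shows that
\begin{equation}\label{eq:connected}
(W_S,\partial_+W_S),\quad(F_S,\partial_+W_S),\quad(F'_S,\partial_-W_S)\quad\text{are $(d-1)$-connected.}
\end{equation}
The manifold $W_S$ is oriented of dimension $2d$. By Lemma \ref{lem:duality}, the homology and cohomology of $(W_S,\partial_-W_S)$ vanish in degrees above $d$, with all local coefficients.

Lemma \ref{lem:kaplansky} now shows that $C_*$ is contractible.

Suppose $d=1$. There are no strata below $W_S$, so it is a compact oriented surface with $H_*(W_S,\partial_-W_S;\Z)=0$. Each component contains exactly one circle of $\partial_-W_S$, and that circle generates its first homology. So each component is an annulus joining the two ends.

Suppose $d\ge3$. By \eqref{eq:connected} and Proposition \ref{prop:lefschetz}, each of $\partial_+W_S$, $W_S$ and $\partial_-W_S$ is connected and maps to $E$ by an isomorphism on fundamental groups. Thus $C_*$ is the relative chain complex of the universal cover of $W_S$, and $\partial_-W_S\to W_S$ is a homotopy equivalence. Lemma \ref{lem:duality} gives the same conclusion for $\partial_+W_S$.
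\end{proof}

\subsection{Absence of splitting}

\begin{proposition}\label{prop:nosplit}
For small $t$, the origin is the only critical point of $f_t$ in $Y_t\cap B_\epsilon$.
\end{proposition}

\begin{proof}
Suppose that $z\in S$ is another one, and put $d=\dim S-p$. We may assume $|z|<\epsilon/2$ and $\delta\ll|z|$. The case $d<0$ is excluded by hypothesis. If $d=0$, then $f_t|_S$ is finite, hence open, at $z$. So $W_S\ne\emptyset$ for small $u$, which contradicts Proposition \ref{prop:hcob}.

Let $d\ge1$. Then $f_t|_S$ defines a singular isolated complete intersection at $z$. Its Milnor fibre $F_z$ has $H_d(F_z;\Z)\neq0$, because its Milnor number is at least its Tjurina number \cite{LS}.

There is a smooth plurisubharmonic function $\psi$ on $B_\epsilon\setminus\{0,z\}$ with the following properties. It tends to $-\infty$ at $0$ and at $z$. It is an increasing function of $|x|$ near $0$ and near $\partial B_\epsilon$, and of $|x-z|$ near $z$.

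To construct it, start with $\log|x|+\log|x-z|$. Near $0$, take the regularized maximum with $\frac12\log|x|+b$, where $b\ll0$, and do likewise near $z$. On $|x|\ge\epsilon/2$, take the regularized maximum with $a\log|x|+b'$. Here $a$ is large, and $b'$ is chosen so that this function is the smaller one on $|x|=\epsilon/2$ and the larger one near $\partial B_\epsilon$.

For $c\ll0$, the set $\{\psi\le c\}\cup\{0,z\}$ consists of Milnor balls at $0$ and at $z$. Take the first of these to be $B_\delta$, and then take $u$ small. The stratified cobordism $\Omega=F\cap\{\psi\ge c\}$ is $W$ with the interior of $F_z$ removed. Its strata below $\Omega_S$ are those of $W$, so they are $h$-cobordisms.

By Lemma \ref{lem:morse} applied to $-\psi$, the pair $(\Omega_S,\partial_+\Omega_S)$ is $(d-1)$-connected. Excision and Lemma \ref{lem:duality} give
\[
H_{d+1}(F_S,F'_S\sqcup F_z;\Z)\cong H^{d-1}(\Omega_S,\partial_+\Omega_S;\Z)=0.
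\]
So $H_d(F_z;\Z)$ injects into $H_d(F_S,F'_S;\Z)$. The latter group vanishes by Proposition \ref{prop:hcob}, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cone}
For small $t$, the set $Y_t\cap B_\epsilon$ is homeomorphic to the cone on its boundary. The homeomorphism preserves the strata and is the identity on the boundary.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:nosplit} and the isotopy lemma, $Y_t\cap\{\delta\le|x|\le\epsilon\}$ is isomorphic to $W$ as a stratified cobordism. The set $Y_t\cap B_\delta$ is a cone. Hence $(Y_t\cap B_\epsilon)\setminus\{0\}$ is $W\cup(\partial_-W\times[0,\infty))$. Apply Propositions \ref{prop:hcob} and \ref{prop:collar}, and take one-point compactifications.
\end{proof}

\subsection{Topological triviality}

It remains to choose the cone structures continuously in $t$. For this we use the Alexander trick; compare \cite{Ti,Ki}.

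\begin{thm}\label{thm:main}
If no stratum has dimension $p+2$, then conditions (1) and (2) of Theorem \ref{thm:intro} are equivalent.
\end{thm}

\begin{proof}
Assume (1). The first half of (2) is Proposition \ref{prop:nosplit}. Let $\mathcal Y=\{(x,t):x\in Y_t\cap B_\epsilon\}$ and $K=Y_0\cap\partial B_\epsilon$. Away from the axis $\{0\}\times\Delta$, the set $\mathcal Y$ is Whitney stratified by its intersections with the $S\times\Delta$, and $t$ is a submersion on these strata.

On any compact range of radii in $(0,\epsilon]$, the spheres are transverse to the strata of $Y_t$ for all small $t$. After shrinking $\Delta$, we can therefore choose a continuous function $r:\Delta\to[0,\epsilon)$ with three properties: $r(0)=0$; $r$ is smooth and positive elsewhere; and transversality holds for all radii in $(r(t)/2,\epsilon]$.

The map $(|x|,t)$ is a proper stratified submersion over the contractible region $\{(s,t):r(t)/2<s\le\epsilon\}$. It is therefore a trivial bundle with fibre $K$. Let $\Phi(k,s,t)$ be a trivialization.

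Now consider the inner part
\[
\mathcal D=\{(x,t)\in\mathcal Y:t\ne0,\ |x|\le r(t)\}.
\]
The Whitney conditions along the axis fail only on a proper analytic subset of it. So after shrinking $\Delta$ again, $\mathcal D\to\Delta\setminus\{0\}$ is a locally trivial bundle of stratified sets. Its boundary is trivialized by $\Phi$.

By Proposition \ref{prop:cone}, each fibre admits a stratified homeomorphism from the cone $cK$ that extends this boundary identification. These homeomorphisms form a principal bundle over $\Delta\setminus\{0\}$. Its group consists of the stratified homeomorphisms of $cK$ that fix $K$ pointwise, and this group is contractible by the Alexander trick. Hence the bundle has a section.

Identify $Y_0\cap B_\epsilon$ with $cK$, with radial coordinate $s\in[0,\epsilon]$. Define $cK\times\Delta\to\mathcal Y$ by $\Phi$ where $s\ge r(t)$ and $s>0$, and by the rescaled section where $s\le r(t)$. Send the vertex over $t=0$ to the origin.

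This is a stratified bijection over $\Delta$. It is continuous at the vertex over $t=0$, since the image of $(k,s,t)$ has $|x|\le\max(s,r(t))$. It is continuous elsewhere by construction. Over a closed subdisc both spaces are compact, so it is a homeomorphism. This proves (2).

Conversely, assume (2). Every point of a stratum of dimension less than $p$ is critical, so $Y_t$ avoids these strata. Let $\Phi_t:Y_0\to Y_t$ be the trivialization. There are conical neighbourhoods $U_1\subset U_2$ of $0$ in $Y_0$ and a radius $\epsilon_1$ such that, for small $t$,
\[
\Phi_t(U_1)\subset Y_t\cap B_{\epsilon_1}\subset\Phi_t(U_2)\subset Y_t\cap B_\epsilon,
\]
and the spheres of radii between $\epsilon_1$ and $\epsilon$ are transverse to the strata of $Y_t$. On each stratum, any two consecutive inclusions compose to a homotopy equivalence. So all three inclusions are homotopy equivalences.

The same interleaving argument compares $\Phi_t(U_1)$ with a Milnor ball $Y_t\cap B_\delta$. Hence $Y_t\cap B_\delta\to Y_t\cap B_\epsilon$ is a homotopy equivalence on each stratum. Since there is no splitting, the region between the two spheres is isomorphic to $W$. The first equality in \eqref{eq:euler} now gives $\chi_S(f_t)=\chi_S(f_0)$.
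\end{proof}

\section{Applications}\label{sec:app}

Theorem \ref{thm:main} trivializes $Y_t$ as an abstract stratified space. Embedded statements follow by applying it to graphs. We use the standard fact that Milnor fibres do not depend on the real analytic function used to measure the distance to the origin.

\subsection{Nonlinear sections}

\begin{thm}\label{thm:sections}
Let $\{V_\alpha\}$ be a Whitney stratification of $(\C^q,0)$ by connected germs. Let $g_t:\C^n\to\C^q$ be a family with $g_0$ transverse to the strata away from $0$. Suppose that no stratum has codimension $n-2$, and that on a fixed punctured ball the $g_t$ avoid the strata of codimension greater than $n$.

If every $\chi_\alpha(g_t)$ is constant, then there is a continuous family of germs of homeomorphisms of $(\C^n,0)$ carrying $g_0^{-1}(V_\alpha)$ to $g_t^{-1}(V_\alpha)$ for all $\alpha$.
\end{thm}

\begin{proof}
Stratify $X=\C^n\times\C^q$ by the sets $\C^n\times V_\alpha$, with the origin split off as a stratum. Put $f_t(x,y)=y-g_t(x)$, so that $p=q$. Then $Y_t$ is the graph of $g_t$, which is $\C^n$ partitioned by the sets $g_t^{-1}(V_\alpha)$.

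On $Y_t\setminus\{0\}$, the critical points of $f_t$ are the points where $g_t$ is not transverse to the strata. For $S=(\C^n\times V_\alpha)\setminus\{0\}$ we have
\[
\dim S-p=n-\operatorname{codim}V_\alpha,\qquad\chi_S(f_t)=\chi_\alpha(g_t).
\]
So condition (1) of Theorem \ref{thm:intro} holds, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Complete intersections on isolated singularities}

\begin{thm}\label{thm:isolated}
Let $(X,0)$ be an irreducible isolated singularity of dimension $n$. Let $f_t:X\to\C^p$, $1\le p\le n$, be a family such that $f_0$ has an isolated singularity. Assume $n\ne2$ and $n-p\ne2$. If $\chi(F(f_t))$ is constant, then there is a continuous family of germs of homeomorphisms of $(X,0)$ carrying $f_0^{-1}(0)$ to $f_t^{-1}(0)$.
\end{thm}

\begin{proof}
Consider the map $(x,y)\mapsto y-f_t(x)$ on $X\times\C^p$. Besides the origin, take the strata
\[
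(X\setminus0)\times\{0\},\qquad(X\setminus0)\times(\C^p\setminus0),\qquad\{0\}\times(\C^p\setminus0).
\]
Their dimensions exceed $p$ by $n-p$, $n$ and $0$. The corresponding parts of the Milnor fibre are $F(f_t)$, the complement of $F(f_t)$ in a punctured conical neighbourhood of $0$ in $X$, and a point.

The link of $X$ is a closed manifold of odd dimension, and the normal sphere bundle of $F(f_t)$ has odd-dimensional fibres. Hence the three Euler characteristics are $\chi(F(f_t))$, $-\chi(F(f_t))$ and $1$, all of which are constant. Theorem \ref{thm:main} trivializes the graph of $f_t$, which is $X$ partitioned by $\{0\}$, $f_t^{-1}(0)\setminus\{0\}$ and $X\setminus f_t^{-1}(0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. Brian\c{c}on and J.-P. Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris 280 (1975).

\bibitem{BQ} W. Browder and F. Quinn, \emph{A surgery theory for $G$-manifolds and stratified sets}, Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975.

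\bibitem{CNOT} R. S. Carvalho, J. J. Nu\~no-Ballesteros, B. Or\'efice-Okamoto and J. N. Tomazella, \emph{Equisingularity of families of functions on isolated determinantal singularities}, arXiv:2005.04505.

\bibitem{Da} J. Damon, \emph{Topological triviality and versality for subgroups of $\mathcal A$ and $\mathcal K$}, Mem. Amer. Math. Soc. 389 (1988).

\bibitem{DM} J. Damon and D. Mond, \emph{$\mathcal A$-codimension and the vanishing topology of discriminants}, Invent. Math. 106 (1991).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{HL} H. A. Hamm and L\^e D. T., \emph{Local generalizations of Lefschetz--Zariski theorems}, J. Reine Angew. Math. 389 (1988).

\bibitem{JT} G. Jiang and M. Tib\u{a}r, \emph{Splitting of singularities}, arXiv:math/0010035.

\bibitem{KK} M. Kapovich and J. Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. 27 (2014).

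\bibitem{Ki} H. C. King, \emph{Topological type in families of germs}, Invent. Math. 62 (1980).

\bibitem{LNS} L\^e D. T., J. J. Nu\~no-Ballesteros and J. Seade, \emph{On the topology of complex map-germs and a general L\^e--Greuel formula}, arXiv:2510.15825.

\bibitem{LR} L\^e D. T. and C. P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976).

\bibitem{LS} E. Looijenga and J. Steenbrink, \emph{Milnor number and Tjurina number of complete intersections}, Math. Ann. 271 (1985).

\bibitem{Ma} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012).

\bibitem{MP} A. Menegon and M. da Silva Pereira, \emph{On deformations of isolated singularity functions}, arXiv:2206.10035.

\bibitem{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966).

\bibitem{Mo} M. S. Montgomery, \emph{Left and right inverses in group algebras}, Bull. Amer. Math. Soc. 75 (1969).

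\bibitem{OAI} OpenAI, \emph{Topological triviality of $\mu$-constant families of surface singularities}, preprint, 2026.

\bibitem{Pa} A. J. Parameswaran, \emph{Topological equisingularity for isolated complete intersection singularities}, Compositio Math. 80 (1991).

\bibitem{St} J. Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, Differential and Combinatorial Topology, Princeton Univ. Press, 1965.

\bibitem{Ti} J. G. Timourian, \emph{The invariance of Milnor's number implies topological triviality}, Amer. J. Math. 99 (1977).

\bibitem{Ve} A. Verona, \emph{Stratified Mappings: Structure and Triangulability}, Lecture Notes in Math. 1102, Springer, 1984.

\bibitem{Wa} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Za} M. Zach, \emph{Some L\^e--Greuel type formulae on stratified spaces}, arXiv:2411.02682.

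\end{thebibliography}

\end{document}
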